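\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\AO}{AO}
\newcommand{\PF}{PF}
\newcommand{\re}{\operatorname{re}}
\newcommand{\id}{\iota}
\newcommand{\Sn}[1]{\mathfrak{S}_{#1}}
\newcommand{\sEl}{\mathrm{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem*{thmA}{Theorem~\ref{thm:A}}
\newtheorem*{thmW}{Theorem~\ref{thm:W}}
\newtheorem*{corF}{Corollary~\ref{cor:LM}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Bruhat intervals, inversion arrangements and diagrams of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

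\begin{abstract}
The Bruhat interval below an element $w$ of a Coxeter group has at least as many elements as the inversion arrangement of $w$ has regions. We prove a reverse inequality: in every finite or affine Coxeter group of rank $r$, the ratio of the two numbers is at most $C^r$, where $C$ is an absolute constant. In all other irreducible Coxeter groups the ratio is unbounded. In the classical types, finite and affine, we determine both numbers up to a factor exponential in the rank by a product formula that holds for every $w$. We also prove the conjecture of Lewis and Morales that pattern-avoiding fillings of the diagram of a Gasharov--Reiner permutation are counted by its Poincar\'e polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Postnikov \cite[Thm.~24.1]{AP} showed that for a Grassmannian permutation $w$, four sets have the same size:
\begin{enumerate}
\item[(i)] the acyclic orientations of the inversion graph of $w$,
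\item[(ii)] the rook placements on a board determined by $w$,
\item[(iii)] the fillings of the diagram of $w$ that avoid certain patterns, and
\item[(iv)] the permutations below $w$ in the Bruhat order.
\end{enumerate}
Lewis and Morales \cite[Prob.~1.2]{LM} asked how these sets are related for other permutations. With Hultman, they proved that suitable versions of (i), (ii) and (iii) always have the same size \cite[Thm.~2.1]{LM}. The set (iv) can be larger, which leaves the following question.

\begin{prob}\label{prob}
By how much can the size of a Bruhat interval exceed the common size of the other three sets? What is the order of magnitude of these numbers for an arbitrary $w$?
\end{prob}

We answer the first question for all Coxeter groups, and the second for the classical finite and affine ones, up to the base of an exponential.

\subsection{Definitions}

An {\bf inversion} of $w\in\Sn n$ is a pair $a<b$ with $w_a>w_b$. The inversions are the edges of the {\bf inversion graph} $G_w$, and $\AO(G_w)$ is the number of acyclic orientations of this graph.

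Let $W$ be a Coxeter group of finite rank, with identity $\id$, length function $\ell$ and Bruhat order $\preceq$. The {\bf Poincar\'e polynomial} of $w\in W$ is $P_w(q)=\sum_{u\preceq w}q^{\ell(u)}$. The {\bf inversion arrangement} of $w$ consists of the $\ell(w)$ hyperplanes, in the dual of the geometric representation, defined by the positive roots that $w^{-1}$ makes negative. We write $\re(w)$ for its number of regions. For $W=\Sn n$ one has $\re(w)=\AO(G_w)$. Neither $\re(w)$ nor $P_w$ changes when $w$ is replaced by $w^{-1}$.

The {\bf profile} of $w\in\Sn n$ is the sequence
\[
h_i=h_i(w)=\#\{a\le i : w_a>i\}\qquad(0\le i\le n),
\]
and we put
\[
\Pi(w)=(1+h_1)(1+h_2)\cdots(1+h_{n-1}).
\]
The sum of the $h_i$ is the depth of $w$ in the sense of Petersen and Tenner \cite{PT}.

\begin{example}
For $w=4231$ we have $h_1=h_2=h_3=1$. Here $\Pi(w)=8$, $\AO(G_w)=18$ and $\#[\id,w]=20$.
\end{example}

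\subsection{Previous work}

The following theorem of Hultman, Linusson, Shareshian and Sj\"ostrand was conjectured by Postnikov.

\begin{theorem}[\cite{HLSS}]\label{thm:HLSS}
Every $w\in\Sn n$ satisfies $\AO(G_w)\le\#[\id,w]$. The two sides are equal exactly when $w$ avoids $4231$, $35142$, $42513$ and $351624$.
\end{theorem}

As in \cite{LM}, we call the permutations that avoid these patterns {\bf Gasharov--Reiner permutations}. The inequality $\re(w)\le\#[\id,w]$ is proved in \cite{HLSS} for all finite Coxeter groups, and Hultman \cite{H} characterized equality in that setting. These results do not estimate the ratio when it is larger than $1$.

Each side has also been studied separately. Kahale and Schulman \cite{KS} bounded the number of acyclic orientations of a graph in terms of its degrees. In a fixed affine Weyl group, the sizes of the intervals attached to dominant coweights are governed by volumes of polytopes; see Castillo--de la Fuente--Libedinsky--Plaza \cite{CFLP} and Burrull--Gui--Hu \cite{BGH}. Our estimates are coarser than these volume formulas, but they apply to every element and are uniform in the rank.

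For Grassmannian permutations, Postnikov's fillings also record the grading of the Bruhat interval \cite[Thm.~19.1]{AP}. Postnikov and Spiridonov extended this to $321$-avoiding permutations (see \cite[\S4.7]{LM}), and Lam and Williams \cite{LW} extended it to cominuscule Grassmannians. Lewis and Morales conjectured a version for all Gasharov--Reiner permutations and checked it for $n\le7$ \cite[\S4.8]{LM}.

\subsection{New results}

Section~\ref{sec:A} treats the symmetric group. Both numbers in Theorem~\ref{thm:HLSS} range between $1$ and $n!$, and the profile determines them up to an exponential factor.

\begin{thmA}
For every $w\in\Sn n$,
\[
\Pi(w)\le\AO(G_w)\le\#[\id,w]\le4^{n-1}\Pi(w).
\]
The constant $4$ cannot be lowered. Moreover, for each $c<2$ and all large $n$ there is $w\in\Sn n$ with $\#[\id,w]>c^n\AO(G_w)$.
\end{thmA}

Section~\ref{sec:W} contains our main theorem, which identifies the Coxeter groups in which Postnikov's inequality can be reversed.

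\begin{thmW}
There is an absolute constant $C$ with the following property. Let $W$ be a Coxeter group of rank $r$. If every irreducible component of $W$ is finite or affine, then
\[
\re(w)\le\#[\id,w]\le C^r\re(w)\qquad\text{for all }w\in W.
\]
Otherwise $\#[\id,w]/\re(w)$ is unbounded on $W$.
\end{thmW}

The proof extends the product formula to all classical finite and affine types (Theorem~\ref{thm:classical}). In Section~\ref{sec:fill} we return to the case of equality and prove the conjecture of Lewis and Morales. The generating functions below are defined there.

\begin{corF}
If $w$ avoids $4231$, $35142$ and $42513$, and in particular if $w$ is Gasharov--Reiner, then
\[
\PF^{\sEl}_w(q)=\PF^{\urcorner}_w(q)=q^{\ell(w)}P_w(q^{-1}).
\]
\end{corF}

Section~\ref{sec:remarks} describes what these results leave open.

\section{Acyclic orientations, Bruhat intervals, and profiles}\label{sec:A}

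In this section we prove the following.

\begin{theorem}\label{thm:A}
For every $w\in\Sn n$,
\[
\Pi(w)\le\AO(G_w)\le\#[\id,w]\le4^{n-1}\Pi(w).
\]
The constant $4$ cannot be lowered. Moreover, for each $c<2$ and all large $n$ there is $w\in\Sn n$ with $\#[\id,w]>c^n\AO(G_w)$.
\end{theorem}

We identify a position $a$ with its {\bf arc}, the interval with endpoints $a$ and $w_a$. The arc is {\bf rising} if $w_a\ge a$ and {\bf falling} otherwise. It {\bf opens} at its left endpoint and {\bf closes} at its right endpoint. It {\bf crosses cut $i$} if it contains both $i$ and $i+1$. Cut $i$ is crossed by $h_i$ rising arcs and by $h_i$ falling arcs. Each point $i$ is of one of three kinds.
\begin{itemize}
\item \emph{Up}: $h_i=h_{i-1}+1$. A rising arc and a falling arc open at $i$.
\item \emph{Level}: $h_i=h_{i-1}$. Either $w_i=i$, or one arc closes at $i$ and another of the same direction opens.
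\item \emph{Down}: $h_i=h_{i-1}-1$. A rising arc and a falling arc close at $i$.
\end{itemize}
We will use the telescoping identity
\begin{equation}\label{eq:telescope}
\prod_{i\text{ up}}h_i\Big/\prod_{i\text{ down}}h_{i-1}=\frac{h_n!}{h_0!},
\end{equation}
where $i$ runs over $1,\dots,n$. In $\Sn n$ the right side is $1$. We keep it because Section~\ref{sec:W} applies the same computations to permutations of $\ZZ$.

\subsection{A lower bound for acyclic orientations}\label{sec:lowerA}

\begin{lemma}\label{lem:insert}
Let $\mathcal A$ be an arrangement of affine hyperplanes in $\RR^n$. Let $\mathcal A_j$ be the arrangement in $\RR^j$ formed by the hyperplanes whose equations involve only the first $j$ coordinates. If at least $b$ hyperplanes of $\mathcal A_j$ involve the $j$th coordinate, then $\mathcal A_j$ has at least $1+b$ times as many regions as $\mathcal A_{j-1}$.
\end{lemma}

\begin{proof}
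The line above a generic point of a region of $\mathcal A_{j-1}$ meets these hyperplanes in distinct points. It therefore passes through at least $1+b$ regions of $\mathcal A_j$.
\end{proof}

\begin{lemma}\label{lem:meet}
If a rising arc $a$ meets a falling arc $b$, then $(a,b)$ is an inversion.
\end{lemma}

\begin{proof}
A common point $i$ satisfies $a\le i\le b$ and $w_b\le i\le w_a$, and $a\ne b$.
\end{proof}

List the arcs that open in $[1,n]$ by their left endpoints, with the rising arc first at an up point. We call this the {\bf scanning order}. The {\bf partners} of an arc opening at $i$ are the $h_{i-1}$ arcs of the opposite direction that cross cut $i-1$. The falling arc that opens at an up point has one more partner, namely the rising arc that opens there. Let $b(a)$ be the number of partners of $a$.

The product of $1+b(a)$ over the arcs opening at $i$ is $h_i(1+h_i)$ at an up point, $1+h_i$ at a level point, and $1=(1+h_i)/h_{i-1}$ at a down point. By \eqref{eq:telescope},
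\begin{equation}\label{eq:partners}
\prod_{a\text{ opens in }[1,n]}\bigl(1+b(a)\bigr)=\frac{h_n!}{h_0!}\prod_{i=1}^n(1+h_i).
\end{equation}

Each partner of $a$ precedes $a$, and it forms an inversion with $a$ by Lemma~\ref{lem:meet}. Apply Lemma~\ref{lem:insert} to the hyperplanes $x_a=x_b$ indexed by the inversions, with the coordinates in scanning order. This gives $\AO(G_w)\ge\Pi(w)$.

\subsection{An upper bound for Bruhat intervals}\label{sec:upperA}

If $a<b$ and $u_a<u_b$, then exchanging the entries $u_a$ and $u_b$ does not decrease any $h_i(u)$. Therefore
\begin{equation}\label{eq:monotone}
u\preceq w\quad\Longrightarrow\quad h_i(u)\le h_i(w)\text{ for all }i.
\end{equation}

We count the permutations $u$ with a given profile $(g_i)$ by the classical encoding as weighted Motzkin paths; see Foata--Zeilberger \cite{FZ} and Guay-Paquet--Petersen \cite{GP}. Scan the points from left to right, and record at each one which of the open arcs close. There is $1$ possibility at an up point, there are $2g_i+1$ at a level point, and there are $g_{i-1}^2$ at a down point. Let $N(g)$ be the product of these numbers. By \eqref{eq:telescope},
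\begin{equation}\label{eq:balanced}
\frac{g_n!}{g_0!}\,N(g)=\prod_{i\text{ up}}g_i\prod_{i\text{ level}}(2g_i+1)\prod_{i\text{ down}}(g_i+1).
\end{equation}
A profile is determined by $g_0$ and the kinds of the points. For a fixed $g_0$, summing over the profiles with $g_i\le h_i$ for all $i$ thus gives
\begin{equation}\label{eq:sum}
\sum_g\frac{g_n!}{g_0!}\,N(g)\le\prod_{i=1}^n(4h_i+2).
\end{equation}
When $h_i=0$, the kind of the point $i$ is forced by $g_{i-1}$, and its weight in \eqref{eq:balanced} is $1$. The $i$th factor in \eqref{eq:sum} can then be replaced by $1$. In $\Sn n$ we have $h_0=h_n=0$, so \eqref{eq:monotone} yields $\#[\id,w]\le4^{n-1}\Pi(w)$.

\subsection{End of proof of Theorem~\ref{thm:A}}

The middle inequality is Theorem~\ref{thm:HLSS}, so only the sharpness statements remain. For $i\le j$ put $r_u(i,j)=\#\{a\le i:u_a>j\}$. The rank criterion \cite[Thm.~2.1.5]{BB} can be stated as follows: $u\preceq w$ if and only if $r_u(i,j)\le r_w(i,j)$ and $r_{u^{-1}}(i,j)\le r_{w^{-1}}(i,j)$ for all $i\le j$. Note also that $u$ and $u^{-1}$ have the same profile.

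Fix $k\geq1$. For $n>2k$, let $w$ be the involution that exchanges $a$ with $n+1-a$ for $a\le k$ and fixes the other points. Its inversion graph is a clique on $2k$ vertices joined to $n-2k$ pairwise nonadjacent vertices. Thus
\[
\AO(G_w)=(2k)!\,(2k+1)^{n-2k},\qquad \Pi(w)\le(k+1)^n.
\]
Since $r_w(i,j)=\min(i,k,n-j)$, every $u$ whose profile is bounded by $k$ lies below $w$.

By \eqref{eq:balanced}, the number of such $u$ is the $(0,0)$ entry of $J^n$. Here $J$ is the symmetric tridiagonal matrix indexed by $0,\dots,k$ with $J_{g,g}=2g+1$ and $J_{g-1,g}=g$. By the Perron--Frobenius theorem, the $n$th root of this entry tends to the largest eigenvalue $\rho_k$ of $J$. The Rayleigh quotient of the indicator vector of the last $m$ indices is at least $4(k-m)(m-1)/m$. Taking $m=\lceil\sqrt k\,\rceil$ gives $\rho_k\ge(4-o(1))k$ as $k\to\infty$. Comparing $\rho_k$ with $k+1$ and with $2k+1$ proves both statements. \qed

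\medskip

One consequence is that every lower interval contains a parabolic subgroup of comparable size.

\begin{cor}
For every $w\in\Sn n$ there is a standard parabolic subgroup $H\subseteq[\id,w]$ with $\#[\id,w]\le16^{n-1}\,\#H$.
\end{cor}

\begin{proof}
Divide $[1,n]$ into consecutive blocks, where the block that starts at $a$ has size $k=1+h_a$. This is possible because $h_a\le n-a$. Let $H$ be the subgroup that preserves every block, and let $u\in H$. If $i$ is in the block starting at $a$ and $j\ge i$, then
\[
r_u(i,j)\le\max(0,\,a+h_a-j),\qquad r_w(i,j)\ge r_w(a,j)\ge h_a-(j-a).
\]
The same bounds hold for the inverses, so $u\preceq w$. The block contributes at most $k(k+1)\cdots(2k-1)\le4^{k-1}k!$ to $\Pi(w)$. Hence $\Pi(w)\le4^{n-1}\#H$, and Theorem~\ref{thm:A} finishes the proof.
\end{proof}

\section{Regions and Bruhat intervals in Coxeter groups}\label{sec:W}

This section is devoted to our main theorem.

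\begin{theorem}\label{thm:W}
There is an absolute constant $C$ with the following property. Let $W$ be a Coxeter group of rank $r$. If every irreducible component of $W$ is finite or affine, then
\[
\re(w)\le\#[\id,w]\le C^r\re(w)\qquad\text{for all }w\in W.
\]
Otherwise $\#[\id,w]/\re(w)$ is unbounded on $W$.
\end{theorem}

\subsection{The first inequality}

The following argument is that of \cite{HLSS}. We include it to show that it does not need $W$ to be finite.

\begin{prop}\label{prop:first}
In every Coxeter group, $\re(w)\le\#[\id,w]$.
\end{prop}

\begin{proof}
Enlarge the geometric representation so that its bilinear form is nondegenerate. A reduced word for $w$ lists the inversion roots as $\beta_1,\dots,\beta_\ell$. Let $t_1,\dots,t_\ell$ be the corresponding reflections. For $I=\{i_1<\dots<i_k\}$ put $t_I=t_{i_1}\cdots t_{i_k}$. The element $t_Iw$ is obtained by deleting the letters in positions $I$, so $t_Iw\preceq w$.

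By the theorems of Zaslavsky \cite{Z} and Whitney, $\re(w)$ is the number of sets $I$ with no broken circuit. These are the sets such that no $\beta_j$ lies in the span of $\{\beta_i:i\in I,\ i<j\}$. For such a set the roots $\beta_i$ with $i\in I$ are independent. The fixed space of $t_I$ is then their orthogonal complement, so the image of $t_I-1$ is their span.

Suppose that $t_I=t_J$ for two such sets. They have the same span. Hence either both are empty, or the broken circuit condition forces $\max I=\max J$. Cancelling the last reflection and using induction gives $I=J$.
\end{proof}

\subsection{The classical types}

Each classical group acts on a set of integers, commuting with a group $\Gamma$ of isometries of that set:
\[
\begin{array}{lll}
\text{type}&\text{set}&\text{generators of }\Gamma\\ \hline
A_{n-1}&[1,n]&\text{none}\\
B_n,\ D_n&[1,2n]&a\mapsto2n+1-a\\
\widetilde A_{n-1}&\ZZ&a\mapsto a+n\\
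\widetilde B_n,\ \widetilde C_n,\ \widetilde D_n\ \ (n\ge3)&\ZZ&a\mapsto1-a,\quad a\mapsto2n+1-a.
\end{array}
\]
These are the models of \cite[Ch.~8]{BB}, with the points fixed by the whole group removed and the rest renumbered. In each case $\Gamma$ acts freely, with orbit representatives $1,\dots,n$. It also permutes the arcs of any element, and a reflection in $\Gamma$ reverses the direction of every arc of positive length.

We recall the geometry of these models. Extend the coordinates $x_1,\dots,x_n$ of $\RR^n$ to affine functions $x_a$ by the rule $x_{\gamma(a)}=\gamma(x_a)$ for $\gamma\in\Gamma$. Every reflecting hyperplane has the form $x_a=x_b$, and every such hyperplane with $a$ and $b$ in different orbits is reflecting. The corresponding reflection is the product of the disjoint transpositions $(\gamma(a)\ \gamma(b))$. The inversion hyperplanes of $w$ are, up to replacing $w$ by $w^{-1}$, the reflecting hyperplanes that separate the point $(1,\dots,n)$ from the point $(w_1,\dots,w_n)$.

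Let $\mathcal A_w$ be the set of hyperplanes $x_a=x_b$, where $(a,b)$ is an inversion of $w$ with $a$ and $b$ in different orbits. Up to a trivial direct factor, it is a subarrangement of the inversion arrangement or of an affine slice of it. So it has at most $\re(w)$ regions.

Profiles and arcs are defined as in Section~\ref{sec:A}. The statements \eqref{eq:telescope}--\eqref{eq:sum} remain valid, with the same proofs. For a type with subscript $m$, put
\[
\Pi(w)=(1+h_1)(1+h_2)\cdots(1+h_m).
\]
We write $X\lesssim Y$ if $X\le C^nY$ for an absolute constant $C$. Factors that are polynomial in $n$ are absorbed by this notation.

\begin{theorem}\label{thm:classical}
In each of the types above, every element $w$ satisfies
\[
\Pi(w)\lesssim\re(w)\le\#[\id,w]\lesssim\Pi(w).
\]
\end{theorem}

Throughout the proof we write $h=h_0$, which is $0$ in the finite types. Since $|h_i-h_{i-1}|\le1$,
\begin{equation}\label{eq:large}
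h\ge2n\quad\Longrightarrow\quad h/2\le h_i\le2h\quad\text{for }0\le i\le n.
\end{equation}
In the affine types, counting the incidences between arcs and cuts over one period gives
\begin{equation}\label{eq:displacement}
\sum_{a=1}^n|w_a-a|=\sum_{i=1}^n(h_{i-1}+h_i).
\end{equation}

\subsubsection{Proof that $\#[\id,w]\lesssim\Pi(w)$}

We first show that at most $N(g)\,g_n!/g_0!$ elements $u$ have a given profile $(g_0,\dots,g_n)$. Type $A$ was done in Section~\ref{sec:upperA}.

In type $\widetilde A$ we have $g_n=g_0$. Record each closing arc by its rank, in the order of left endpoints, among the open arcs of its direction. The record is periodic. It allows us to follow every arc from the point where it opens to the point where it closes, so it determines $u$.

In the other types, cut $n$ is the mirror of a reflection in $\Gamma$. So is cut $0$, unless the type is finite, in which case $g_0=0$. Label the rising arcs across cut $0$ in any of the $g_0!$ possible ways, and give each falling arc across cut $0$ the label of its mirror image. Record which arcs close at each point of $[1,n]$. Then record the bijection that the mirror at cut $n$ induces between the rising and the falling arcs across that cut. There are at most $N(g)\,g_n!$ such records. A record allows us to follow every arc through successive mirror images of $[1,n]$. It therefore determines both $u$ and the labelling, which proves the claim.

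By \eqref{eq:monotone} and \eqref{eq:sum}, summing over $g_0\le h$ now gives
\[
\#[\id,w]\le(1+h)\prod_{i=1}^n(4h_i+2).
\]
This is $\lesssim\Pi(w)$ when $h<2n$.

Suppose that $h\ge2n$. By \eqref{eq:monotone}, \eqref{eq:large} and \eqref{eq:displacement}, every $u\preceq w$ satisfies $\sum_{a=1}^n|u_a-a|\le4nh$. The element $u$ is determined by $u_1,\dots,u_m$, where $m$ is the subscript of the type. (In type $\widetilde A$ this uses $\sum_{a=1}^n(u_a-a)=0$.) Hence
\[
\#[\id,w]\le2^m\binom{4nh+m}{m}\lesssim h^m\lesssim\Pi(w).
\]

\subsubsection{Proof that $\Pi(w)\lesssim\re(w)$}

We may assume that $d=h_n-h_0$ is nonnegative. This is automatic except in types $\widetilde B$, $\widetilde C$ and $\widetilde D$. There we may conjugate $w$ by $a\mapsto a+n$. This reverses the sequence $(h_0,\dots,h_n)$, preserves the number of regions of $\mathcal A_w$, and changes $\Pi(w)$ by a factor of at most $1+n$.

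The coordinates of $\RR^n$ correspond to the $\Gamma$-orbits of arcs. We will order the orbits and apply Lemma~\ref{lem:insert} to $\mathcal A_w$. For a fixed $a$, different positions $b$ outside the orbit of $a$ give different hyperplanes $x_a=x_b$. So an orbit contributes a factor of at least $1+k$ whenever one of its arcs meets $k$ arcs of the opposite direction from earlier orbits.

Call an orbit {\bf long} if one of its arcs crosses cut $0$, and {\bf short} otherwise. Let $p$ be the number of long orbits, so that $p\le\min(n,2h)$. The long orbits come first in the order.

\smallskip
\emph{Step 1: the short orbits.}
Every short orbit contains an arc that opens in $[1,n]$. This is clear in types $A$ and $\widetilde A$. In the other types the orbit has an arc inside $[1,2n]$, and either this arc or its mirror image opens in $[1,n]$.

Represent each short orbit by its first such arc in scanning order, and order the short orbits by their representatives. A partner of a representative $a$ either crosses cut $0$ or precedes $a$ in scanning order. In both cases it belongs to an earlier orbit. Thus the orbit of $a$ contributes at least $1+b(a)$.

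Exactly $n+d$ arcs open in $[1,n]$, and $p+d$ of them are not representatives. Each has $1+b(a)\le1+h+n$. By \eqref{eq:partners}, the short orbits together contribute at least
\[
\frac{(h+1)(h+2)\cdots(h+d)}{(1+h+n)^{p+d}}\prod_{i=1}^n(1+h_i).
\]
Since $d\le n$ and $p\le2h$, we have
\[
\prod_{j=1}^d\frac{1+h+n}{h+j}\le\frac{(n+1)^d}{d!}\le e^{n+1},
\qquad
\Bigl(1+\frac n{1+h}\Bigr)^{p}\le e^{2n}.
\]
The contribution of the short orbits is therefore at least
\begin{equation}\label{eq:short}
e^{-3n-1}(1+h)^{-p}\prod_{i=1}^n(1+h_i).
\end{equation}
If $h=0$, then $p=0$ and the proof is complete. We now assume that $h>0$, so the type is affine.

\smallskip
\emph{Step 2: the long orbits.}
Each of the $h$ rising arcs across cut $0$ meets each of the $h$ falling arcs across that cut. We use the estimate $\prod_{j=2}^k\frac{j-1}k=k!/k^k\ge e^{-k}$.

In types $\widetilde B$, $\widetilde C$ and $\widetilde D$, a long orbit has equally many rising and falling arcs across cut $0$. Order the long orbits so that this number is weakly decreasing. The first $j-1$ orbits then contain at least $h(j-1)/p$ of the falling arcs across cut $0$. For $j\ge2$, the $j$th orbit thus contributes at least $(1+h)(j-1)/p$. The product of these factors is at least $e^{-n}(1+h)^{p-1}$.

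In type $\widetilde A$ all arcs in an orbit have the same direction. Let $p^+$ long orbits be rising and $p^-$ be falling. Sort each of the two families by decreasing number of arcs across cut $0$, and give its $j$th member the time $(j-1)/p^\pm$. Merge the families by time, with the rising orbit first in case of a tie.

An orbit with time $\tau>0$ is preceded by at least a fraction $\tau$ of the other family. These orbits contain at least $\tau h$ arcs across cut $0$, so the orbit contributes at least $\tau(1+h)$. The first falling orbit is preceded by the first rising orbit, and it contributes at least $(1+h)/p^+$. The product of these factors is at least $e^{-n}(1+h)^{p-1}/n$.

Together with \eqref{eq:short}, both cases give
\begin{equation}\label{eq:almost}
\frac1{1+h}\prod_{i=1}^n(1+h_i)\lesssim\re(w).
\end{equation}
In type $\widetilde A$ the left side is $\Pi(w)$. In the other types \eqref{eq:almost} is enough when $h<2n$.

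\smallskip
\emph{Step 3: the missing factor.}
Suppose that the type is $\widetilde B$, $\widetilde C$ or $\widetilde D$ and that $h\ge2n$. By \eqref{eq:large} and \eqref{eq:displacement}, some orbit has arcs of length at least $h$. Choose three orbits that include this one and the first long orbit. They have rising representatives $a,b,c$ with $w_a-a\ge h$.

Move from the point $(1,\dots,n)$ to the point $(w_1,\dots,w_n)$. The functions $x_a+x_b$ and $x_a+x_c$ increase by at least $h$. One of $x_a-x_b$ and $x_b+x_c$ increases by at least $h/2$, because their sum is $x_a+x_c$. In either case we obtain three functions with independent linear parts. The level sets of each that are reflecting hyperplanes are spaced $2n$ apart. So the part of $\mathcal A_w$ that involves only these three coordinates contains a grid with at least $(h/4n)^3$ regions.

Now move the three orbits to the front of the order. The factors found above for the other orbits remain valid. The factor used for the first long orbit was $1$, and those used for the other two chosen orbits were at most $1+h+n\le2h$. The lower bound behind \eqref{eq:almost} is therefore multiplied by at least
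\[
\frac{(h/4n)^3}{(2h)^2}=\frac h{256\,n^3}.
\]
This gives $\Pi(w)\lesssim\re(w)$. With Proposition~\ref{prop:first}, the proof of Theorem~\ref{thm:classical} is complete. \qed

\subsection{End of proof of Theorem~\ref{thm:W}}

Both $\re(w)$ and $\#[\id,w]$ are multiplicative over irreducible components, so we may assume that $W$ is irreducible. Theorem~\ref{thm:classical} covers the classical families. In a dihedral group both numbers equal $2\ell(w)$ for $w\ne\id$. Only finitely many finite or affine groups remain, so it suffices to show that the ratio is bounded in each of them. This is obvious for a finite group.

Let $W$ be affine, acting on a Euclidean space $V$ of dimension $m$ with finite root system $\Phi$. Constants may now depend on $W$. Counting alcoves gives $\#[\id,w]=O((1+\ell(w))^m)$.

For a unit vector $v$, let $U$ be the span of the roots that are not orthogonal to $v$. If $\alpha$ is such a root and $\beta$ is a root orthogonal to $v$, then $s_\beta\alpha$ is again not orthogonal to $v$. So $\beta\in U$ as soon as $\langle\alpha,\beta\rangle\ne0$. It follows that $\Phi\subseteq U\cup U^\perp$, and irreducibility gives $U=V$. By compactness there is $c>0$ such that, for every unit vector $v$, some basis of roots satisfies $|\langle\alpha,v\rangle|\ge c$.

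Apply this to the direction from a fixed interior point of the fundamental alcove to its image under $w$. The distance between the two points is at least a constant times $\ell(w)$ when $\ell(w)$ is large. The hyperplanes separating them therefore contain a grid with at least a constant times $(1+\ell(w))^m$ regions. Thus the ratio is bounded.

Finally, suppose that $W$ is neither finite nor affine. By a theorem of de la Harpe \cite{dlH}, the number of elements of length at most $L$ grows exponentially with $L$. Let $w$ be the Demazure product of the word $(s_1\cdots s_r)^L$. Every word of length at most $L$ is a subword of this one, so $[\id,w]$ contains all these elements. On the other hand $\ell(w)\le rL$, so $\re(w)\le(1+rL)^r$. The ratio is unbounded. \qed

\section{Fillings and Poincar\'e polynomials}\label{sec:fill}

The {\bf diagram} of $w\in\Sn n$ is
\[
E_w=\{(i,c):c<w_i,\ w^{-1}(c)>i\},
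\]
drawn in matrix coordinates. It has $\ell(w)$ cells. We call the positions $(i,w_i)$ {\bf dots}. A {\bf filling} is a map $f\colon E_w\to\{0,1\}$, and $|f|$ is its number of $1$s.

\begin{definition}[{\cite[\S4.8]{LM}}]
Consider the rectangles whose north-west, north-east and south-west corners lie in $E_w$, and whose south-east corner is a cell of $E_w$ or a dot $\bullet$. A {\bf pseudo-$\sEl$-filling} is a filling with no rectangle of the form
\[
\begin{matrix}1&*\\0&1\end{matrix}\qquad\text{or}\qquad\begin{matrix}1&*\\0&\bullet\end{matrix}\ ,
\]
where $*$ is arbitrary. A {\bf pseudo-$\urcorner$-filling} is one that avoids the transposes of these patterns. The sums of $q^{|f|}$ over the two families are $\PF_w^{\sEl}(q)$ and $\PF_w^{\urcorner}(q)$.
\end{definition}

We compare these fillings with the {\bf positive fillings}, defined below, which encode the Bruhat interval for every $w$. This is one of the two approaches proposed in \cite[\S4.8]{LM}, and we determine exactly when it succeeds.

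\begin{theorem}\label{thm:fill}
The pseudo-$\sEl$-fillings of $E_w$ coincide with the positive fillings if and only if $w$ avoids $4231$ and $42513$.
\end{theorem}

\subsection{Positive fillings}

Let $A_i=\{w_i,\dots,w_n\}$. The cells in row $i$ of $E_w$ lie in the columns $c\in A_{i+1}$ with $c<w_i$. Given a filling, we define bijections $L_i\colon A_i\to\{i,\dots,n\}$, starting from the empty map $L_{n+1}$. Let $c_1<\dots<c_k$ be the columns of the $1$s in row $i$, and let $c_{k+1}=w_i$. Put
\[
L_i(c_1)=i,\qquad L_i(c_{t+1})=L_{i+1}(c_t)\quad(1\le t\le k),
\]
and $L_i(c)=L_{i+1}(c)$ for all other $c$.

In words, we walk along row $i$ from left to right, carrying the label $i$. At each $1$ we exchange the carried label with the label of the column. At the dot we put the carried label down. The filling is {\bf positive} if, on arrival at each cell, the carried label is smaller than the label of the column.

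\begin{lemma}\label{lem:positive}
For every $w$, the sum of $q^{|f|}$ over the positive fillings is $q^{\ell(w)}P_w(q^{-1})$.
\end{lemma}

\begin{proof}
We use the following fact, due to Deodhar \cite{D} and stated in this form in \cite[Lem.~3.5]{MR}. Given a reduced word for $v$, each $u\preceq v$ is the product of exactly one subword such that every letter of the word, whether kept or not, is a right ascent of the product of the kept letters before it. This subword is reduced.

Write $s_{i+t-1}$ in the $t$th cell of row $i$. Read the rows from bottom to top, each from left to right. During the walk along row $i$, form the permutation whose one-line notation consists of $1,\dots,i-1$, then the labels of the columns already passed, then the carried label, then the labels of the remaining columns. Passing a $0$ multiplies this permutation on the right by the letter in that cell. Passing a $1$ does not change it.

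The zero filling produces $w^{-1}$, so the word is a reduced word for $w^{-1}$. Positivity is exactly the ascent condition for the subword formed by the $0$s. The lemma follows because $P_{w^{-1}}=P_w$.
\end{proof}

For $c\in A_i$ we define two columns to the right of $c$, with $\min\varnothing=\infty$:
\begin{align*}
\beta_i(c)&=\min\{c'\in A_i: c'>c,\ L_i(c')<L_i(c)\},\\
\gamma_i(c)&=\min\{c'>c:\text{some row }i'\ge i\text{ has a $0$ in column $c$}\\
&\hspace{4cm}\text{and a $1$ or a dot in column }c'\}.
\end{align*}
Both lie in $A_i\cup\{\infty\}$.

Row $i$ satisfies the positivity condition exactly when each of its cells has a larger $L_{i+1}$-label than the nearest $1$ to its left. By transitivity, this says that each $1$ has a smaller label than all cells to its right. The two families of fillings thus have parallel descriptions:
\begin{equation}\label{eq:parallel}
\begin{aligned}
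f\text{ is positive}&\iff\beta_{i+1}(c)>w_i\text{ whenever }f(i,c)=1,\\
f\text{ is a pseudo-$\sEl$-filling}&\iff\gamma_{i+1}(c)>w_i\text{ whenever }f(i,c)=1.
\end{aligned}
\end{equation}

\subsection{Permutations that avoid $4231$ and $42513$}

Suppose that $w$ avoids both patterns. Let $M_i=\max(0,w_1,\dots,w_{i-1})$. We prove two statements by downward induction on $i$. First, the two conditions in \eqref{eq:parallel}, imposed on rows $i,\dots,n$, are equivalent. Second, when they hold,
\begin{equation}\label{eq:invariant}
\min(\beta_i(c),M_i)=\min(\gamma_i(c),M_i)\qquad\text{for all }c\in A_i.
\end{equation}
There is nothing to prove for $i=n+1$.

Assume that the rows below row $i$ satisfy the conditions. Since $M_{i+1}\ge w_i$ and $w_i\notin A_{i+1}$, equation \eqref{eq:invariant} for $i+1$ shows that the two conditions on row $i$ are equivalent. Suppose that they hold, and let $c_1<\dots<c_{k+1}=w_i$ be as above. We check \eqref{eq:invariant} in three cases, using $M_i\le M_{i+1}$.

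\smallskip
\emph{Case 1: $c>w_i$.} Then $\beta_i(c)=\beta_{i+1}(c)$ and $\gamma_i(c)=\gamma_{i+1}(c)$.

\smallskip
\emph{Case 2: $c<w_i$ and $f(i,c)=0$.} Let $c^+$ be the first of the $c_t$ to the right of $c$. The label carried past $c$ is smaller than $L_i(c)$, and it is put down in column $c^+$. The labels between $c$ and $c^+$ do not change. Hence $\beta_i(c)=\min(\beta_{i+1}(c),c^+)$. By definition we also have $\gamma_i(c)=\min(\gamma_{i+1}(c),c^+)$.

\smallskip
\emph{Case 3: $c$ is one of the $c_t$.} We show that $\beta_i(c)$ and $\gamma_i(c)$ are both at least $M_i$. The key claim is
\begin{equation}\label{eq:claim}
\gamma_{i+1}(c_t)\ge M_{i+1}\qquad\text{for }1\le t\le k.
\end{equation}
Suppose that this fails, and let $c'=\gamma_{i+1}(c_t)$. The condition on row $i$ gives $c'>w_i$, so $c'<w_a$ for some $a<i$. Some row $i'>i$ has a $0$ in column $c_t$ and a $1$ or a dot in column $c'$. Write $c_t=w_j$ and $c'=w_{j'}$. Then
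\[
a<i<i'<j,\qquad i'\le j',\qquad w_j<w_i<w_{j'}<w_a,\qquad w_{j'}\le w_{i'}.
\]
If $j'<j$, the positions $a,i,j',j$ form the pattern $4231$. If $j'>j$ and $w_{i'}<w_a$, the positions $a,i,i',j$ form $4231$. If $j'>j$ and $w_{i'}>w_a$, the positions $a,i,i',j,j'$ form $42513$. This contradiction proves \eqref{eq:claim}.

Now $\gamma_i(c_t)=\gamma_{i+1}(c_t)\ge M_i$ for $t\le k$, and $\gamma_i(w_i)=\infty$. Also $\beta_i(c_1)=\infty$, because column $c_1$ receives the smallest label. Finally, let $t\le k$. By \eqref{eq:claim} and induction, $\beta_{i+1}(c_t)\ge M_{i+1}$. Any label that $L_i$ places strictly between columns $c_{t+1}$ and $M_i$ was placed by $L_{i+1}$ strictly between columns $c_t$ and $M_{i+1}$. It is therefore larger than $L_{i+1}(c_t)=L_i(c_{t+1})$. Thus $\beta_i(c_{t+1})\ge M_i$, and the induction is complete.

\subsection{End of proof of Theorem~\ref{thm:fill}}

Suppose that $w$ contains $4231$ or $42513$, and let $w_i$ play the role of $2$ in an occurrence. Make the following choices:
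\begin{itemize}
\item $i'$ is the first position after $i$ with $w_{i'}>w_i$;
\item $c'$ is the smallest element of $A_{i'}$ that exceeds $w_i$;
\item $a$ is the last position before $i$ with $w_a>c'$.
\end{itemize}
The occurrence shows that these exist, and that $A_{i'}$ has an element smaller than $w_i$. Every row $j$ with $a<j<i'$ has $w_j<c'$. Let $c$ be the largest element of $A_{a+1}$ below $c'$, so that $c\ge w_i$.

Define $f$ as follows. Below row $a$, fill every cell with $1$, except that row $i'$ has $0$s in the columns smaller than $w_i$. In rows $1,\dots,a$, fill every cell with $0$, except that $f(a,c)=1$.

This is a pseudo-$\sEl$-filling. Indeed, a $0$ with a $1$ above it must lie in row $i'$, in a column smaller than $w_i$. The next $1$ or dot to its right is in column $c'$. A $1$ above it lies in a row $j$ with $a<j<i'$, and such a row has no cell in column $c'$ or beyond.

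However, $f$ is not positive. We have $L_{i'}(c')=i'$, which is the smallest label at that stage. So the label immediately to the left of column $c'$ is larger than $i'$. Each row $j$ with $a<j<i'$ is filled with $1$s, so it merely prepends $j$ to the sequence of labels to the left of $c'$. Hence $L_{a+1}(c)>L_{a+1}(c')$. Thus $\beta_{a+1}(c)=c'<w_a$, although $f(a,c)=1$. \qed

\begin{cor}\label{cor:LM}
If $w$ avoids $4231$, $35142$ and $42513$, and in particular if $w$ is Gasharov--Reiner, then
\[
\PF^{\sEl}_w(q)=\PF^{\urcorner}_w(q)=q^{\ell(w)}P_w(q^{-1}).
\]
\end{cor}

\begin{proof}
The formula for $\PF^{\sEl}_w$ follows from Theorem~\ref{thm:fill} and Lemma~\ref{lem:positive}. Transposition carries the pseudo-$\urcorner$-fillings of $E_w$ to the pseudo-$\sEl$-fillings of $E_{w^{-1}}$. Since $4231$ is an involution and the inverse of $42513$ is $35142$, the same two results apply to $w^{-1}$.
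\end{proof}

\section{Further remarks and questions}\label{sec:remarks}

\subsection{The best constant}
Let $c^*$ be the infimum of the numbers $c$ such that $\#[\id,w]\le c^n\AO(G_w)$ for all $n$ and all $w\in\Sn n$. Theorem~\ref{thm:A} gives $2\le c^*\le4$. We have not determined $c^*$, and we have not tried to optimize the constant in Theorem~\ref{thm:W}.

\subsection{Cells of a totally nonnegative space}
Lewis and Morales ask whether their objects count the cells of a generalization of the totally nonnegative Grassmannian \cite[\S4.8]{LM}. By Rietsch's theorem \cite{R}, the totally nonnegative part of the Schubert cell of $w$ in the flag variety is a disjoint union of cells, one of dimension $\ell(w)-\ell(u)$ for each $u\preceq w$. If $w$ avoids $4231$ and $42513$, Theorem~\ref{thm:fill} shows that the pseudo-$\sEl$-fillings $f$ index these cells, and that the cell of $f$ has dimension $|f|$. For Gasharov--Reiner permutations, all four sets (i)--(iv) therefore count these cells.

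\subsection{Equality of generating functions}
Theorem~\ref{thm:fill} describes when two sets of fillings coincide. Their generating functions may agree even when the sets differ, and we have not characterized the permutations for which this happens.

\subsection{Stability}
Is there an approximate form of the equality case of Theorem~\ref{thm:HLSS}? Suppose that $w\in\Sn n$ satisfies $\Pi(w)\ge n!\,e^{-O(n)}$ and $\#[\id,w]\le e^{o(n)}\AO(G_w)$. Must each of the four patterns have density $o(1)$ in $w$?

\end{document}
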